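\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mc}{{\cal M}}
\newcommand{\Ms}{M_{\odot}}
\newcommand{\hh}{h_{100}^2}

\begin{document}

\title{The exact limit set by binary stars on the search for
the primordial gravitational wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Space-borne interferometers must look for the primordial gravitational wave
background behind the radiation of unresolved binary systems. Ungarelli and
Vecchio estimated that this confines mHz experiments to
$\hh\Omega\gtrsim5\times10^{-13}$. Later analyses remove such a floor by fitting
a template to the binary spectrum $\Omega_g(f)$. Here we determine the limit when
the masses, redshifts and birth frequencies of the binaries are completely
unknown, and one only has an upper bound on the rate at which they drop out of
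a frequency window.

We show that a flat primordial spectrum can be told apart from every such
population if and only if its amplitude exceeds
$\Omega_*=\min_f\,[\beta^{-1}d\Omega_g/d\ln f-\Omega_g]$, where $\beta=2/3$ if no
binary is lost. Above $\Omega_*$ we construct the most powerful cross-correlation
filter and derive the laws by which its sensitivity approaches $\Omega_*$. Below
$\Omega_*$, up to a correction for nearby sources, we prove that no statistic
of any kind can detect the signal. This holds even for a noiseless instrument,
provided that the number of binaries per frequency bin is large compared with the
square root of the number of data.

The limit is thus fixed by the rate at which binaries are born in the window,
and it vanishes in a window known to be free of losses if there are no births.
For a current model of the extragalactic white-dwarf population we find
$\hh\Omega_*\approx(1$--$2)\times10^{-13}$, at least five times lower than
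the earlier criterion gives for the same model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Gravitational waves (GWs) emitted in the early Universe reach us essentially
unaltered, and their detection is one of the goals of LISA and of its possible
successors. In the mHz band this {\it primordial GW background} (PGB) is
superposed on an {\it astrophysically generated GW background} (GGB), to which
some $10^{17}$ extragalactic white-dwarf binaries
contribute~\cite{FP03,SN24,HN24,Boileau25}. The GGB does not become weaker as
instruments improve. It therefore decides how much can ultimately be learned
about the early Universe at these frequencies.

Our aim is to find the weakest PGB that can be recognized
without a model of the binary population. We seek both a procedure that reaches
this value and a proof that no other procedure goes below it.

\subsection{The spectrum and its measurement}
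\label{subs:spect}

We denote by $\Omega(f)$ the GW energy density per logarithmic frequency
interval, in units of the critical density $\rho_c$. We set $G=c=1$ and
$H_0=100\,h_{100}$ km s$^{-1}$ Mpc$^{-1}$, and a prime stands for the derivative
with respect to $x\equiv\ln f$. The isotropic spectrum is
\be
\Omega(f)=\Omega_p+\Omega_g(f)\,.
\label{total}
\ee
As in Ref.~\cite{UV01}, the PGB is stationary, Gaussian and unpolarized, its
spectrum $\Omega_p$ is flat, and the anisotropic Galactic signal is supposed to
have been separated through its annual modulation~\cite{GP97,AC14}.

Two detectors with uncorrelated noise and overlap reduction function $\gamma(f)$
have a cross-spectrum ${\cal R}\Omega$, where
${\cal R}=3H_0^2\gamma/(10\pi^2f^3)$. An observation of duration $T$ gives an
unbiased estimate $\hat\Omega(x)$ with covariance $\delta(x-y)/w(x)$ between
the points $x$ and $y$, where~\cite{Flanagan93,AR99}
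\be
w=\frac{2Tf\,{\cal R}^2}{P_1P_2+{\cal R}^2\Omega^2}\,.
\label{w}
\ee
Here $P_{1,2}$ are the total one-sided power spectra of the two outputs, and the
weights $w$ of independent pairs add. When discussing cross-correlations we make
the usual approximation that $\hat\Omega$ is Gaussian and that $w$, which is
measured, is known. For a filter $Q(x)$ supported in a window $x_1<x<x_2$, the
statistic $(Q,\hat\Omega)$ has mean $(Q,\Omega)$ and variance $(Q,Q)$, with
\be
(g_1,g_2)\equiv\int_{x_1}^{x_2}dx\,w\,g_1\,g_2\,.
\label{ip}
\ee

\subsection{Separating the two backgrounds}
\label{subs:sep}

Ungarelli and Vecchio~\cite{UV01} considered the filter matched to the PGB, which
is $Q=1$ in our notation, and required the PGB to contribute more to its output
than the GGB. Their condition reads
\be
\Omega_p>\frac{(1,\Omega_g)}{(1,1)}\,.
\label{UV}
\ee
The right-hand side is an average of $\Omega_g$ and does not decrease with $T$.
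With the population model then available they obtained
$\hh\Omega_p\gtrsim5\times10^{-13}$, which they regarded as a fundamental limit.

It was later recognized that a GGB of known shape can be projected
out~\cite{Parida16,Poletti21,RP22}, or fitted along with the
PGB~\cite{Boileau21,Kume24}, and the floor then disappears. The most recent
forecasts use templates for five astrophysical components~\cite{Dimitriou26}, and
flexible priors around a baseline spectrum have also been
introduced~\cite{Pozzoli24}. The sensitivity found in this way depends on the
freedom granted to the templates. A different approach exploits the discreteness
of the sources, by subtracting them~\cite{CH06} or through a non-Gaussian
likelihood~\cite{ST18,Biscoveanu20}. For mHz confusion backgrounds, Racine and
Cutler~\cite{RC07} studied how close the output of a matched filter is to being
Gaussian.

The physical input that we use is also well known. The spectrum of inspiralling
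binaries is $f^{2/3}$ times their flux in frequency~\cite{KP98,Phinney01}, and the
flux obeys a continuity equation~\cite{Finn99,FP03}. Farmer and
Phinney~\cite{FP03} explained on this basis why binaries born in the band steepen
the spectrum. To our knowledge, the sign of this effect has not been used to
construct a search for the PGB, and no limit valid for all statistics has been
derived.

\subsection{Summary of the results}
\label{subs:res}

We assume only that, in some frequency window, binaries are lost from the flux
at a fractional rate not exceeding a given $\eta(f)<2/3$ per unit $\ln f$, and we put
$\beta=2/3-\eta$. We find the following:

\begin{itemize}

\item {\it The total spectrum requires a primordial component if and only if}
\be
\Omega_p>\Omega_*\equiv\min_{\rm window}
\left[\frac{1}{\beta}\frac{d\Omega_g}{d\ln f}-\Omega_g\right].
\label{main}
\ee
For $\eta=0$, $\Omega_*$ is $3/2$ times the smallest value of the birth term in the
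continuity equation. Equation~(\ref{main}) replaces Eq.~(\ref{UV}).

\item Every $\Omega_p>\Omega_*$ is detected, for large enough $T$, by an explicit
filter whose false alarm probability is controlled for all populations at once.
No other test based on the cross-correlation is more powerful. Depending on the
nature of the minimum in Eq.~(\ref{main}), the limit is approached as $T^{-1/2}$,
$T^{-2/7}$ or $T^{-1/5}$.

\item Below $\Omega_*$, up to a correction for nearby sources, the PGB can be
imitated by altering distant binaries only. We bound the probability
that {\it any} analysis of the data notices the difference. The bound remains
finite when the instrumental noise is set to zero. A detection claimed in this
range, with or without templates, must rest on additional astrophysical
information.

\item For the white-dwarf background of Ref.~\cite{HN24},
$\hh\Omega_*\approx(1$--$2)\times10^{-13}$, whereas Eq.~(\ref{UV}) gives at least
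$1.1\times10^{-12}$ in the same window.

\end{itemize}

In Sec.~\ref{sec:gb} we characterize the spectra that binaries can produce.
Section~\ref{sec:lim} establishes the limit, first for the spectrum and then for
arbitrary statistics. The optimal filter and the numerical estimates are in
Sec.~\ref{sec:sens}, and we conclude in Sec.~\ref{sec:concl}. The Appendix proves
the inequality on which Sec.~\ref{subs:any} rests.

\section{The spectrum of the generated background}
\label{sec:gb}

\subsection{Births and losses}
\label{subs:balance}

Consider circular binaries driven by radiation reaction, with inspiral times short
compared with the Hubble time. Each has a chirp mass $\Mc$ and a redshift $z$, and
follows a {\it track} from a birth frequency $f_b$ to an end frequency $f_e$, both
as seen by the observer. If $dn$ is their comoving number density, Phinney's
formula~\cite{Phinney01} is
\be
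\Omega_g(f)=f^{2/3}\int_{f_b\le f<f_e}d\mu\,,\qquad
d\mu\equiv\frac{\pi^{2/3}}{3\rho_c}\,\frac{\Mc^{5/3}}{(1+z)^{1/3}}\,dn\,.
\label{phinney}
\ee
Differentiation gives the balance equation
\be
\Omega_g'=\frac23\,\Omega_g+B-L\,,\qquad
B\equiv f^{2/3}\frac{d\mu}{d\ln f_b}\,,\qquad
L\equiv f^{2/3}\frac{d\mu}{d\ln f_e}\,,
\label{balance}
\ee
where the birth term $B$ and the loss term $L$ are non-negative.

The two terms are on a different footing. Births depend on common-envelope
evolution, which is poorly understood, and we leave them free. Losses occur mainly when
the stars come into contact, and are small well below the contact frequencies.
We call a population {\it allowed} if
\be
L(f)\le\eta(f)\,\Omega_g(f)\qquad\mbox{for}\quad f_1<f<f_2\,,
\label{allowed}
\ee
where $0\le\eta<2/3$ is a continuous function chosen by the observer. The
instrument may cover a wider band $[f_{\rm min},f_{\rm max}]$, and nothing is
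assumed outside the window. We take the true population to be allowed, with a
continuously differentiable spectrum.

Equations~(\ref{balance}) and~(\ref{allowed}) show that the spectrum $g$ of an
allowed population satisfies
\be
g\ge0\quad\mbox{in the band}\,,\qquad g'\ge\beta g\quad\mbox{in the window}\,.
\label{cone}
\ee
There is no further restriction. Given a function $g$ obeying Eq.~(\ref{cone}), consider
for each $k>0$ the intervals on which $gf^{-2/3}>k$, and make each interval a
track with weight $d\mu=dk$. The tracks that contain $f$ have total weight
$gf^{-2/3}$, so their spectrum is $g$. They end only where $gf^{-2/3}$ decreases,
and hence $L=\max(0,\frac23g-g')$, which does not exceed $\eta g$ in the window.

It is convenient to introduce
\be
m(x)\equiv\exp\int_{x_1}^{x}\beta(y)\,dy\,.
\label{m}
\ee
In the window, {\it the allowed spectra are exactly those for which $g/m$ is
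non-negative and non-decreasing}.

\subsection{Tides and cosmic expansion}
\label{subs:tides}

The search that we shall construct needs only Eq.~(\ref{cone}), which survives the
main corrections to Eq.~(\ref{phinney}). Let $a=1/(1+z)$, let $f_s=f/a$ be the
source-frame frequency, and let $\tau\propto f_s^{-8/3}$ be the value of
$f_s/\dot f_s$ for point masses. If tides keep the stars synchronized,
conservation of angular momentum multiplies $\dot f_s$ by
$(1-q)^{-1}$~\cite{Benacquista11}. Here $q\propto f_s^{4/3}$ is three times the
ratio of the stellar to the orbital moments of inertia. The observed frequency then
evolves as $d\ln f/dt=[(1-q)\tau]^{-1}+H$, where $H=\dot a/a$. Dividing the redshifted luminosity by
this rate, we find that one binary contributes to $\rho_c\Omega_g$ the energy
\be
\frac{\pi^{2/3}}{3}\,\Mc^{5/3}f^{2/3}\,\frac{a^{1/3}}{(1-q)^{-1}+H\tau}\,.
\label{single}
\ee
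Along the track $a$ increases, $H\tau$ decreases, and $d\ln f_s\le d\ln f$. The
logarithmic slope of Eq.~(\ref{single}) is therefore at least
$\frac23-\frac43\,q/(1-q)$. Expansion can only steepen the spectrum, and tides
act as a fractional loss of at most $\frac43\,q/(1-q)$.

For two stars of mass $0.5\,\Ms$, radius $10^9$ cm and moment of inertia
$0.2\times{\rm mass}\times{\rm radius}^2$, one has
$q\simeq4\times10^{-3}(f_s/{\rm mHz})^{4/3}$. Binaries that have only reached the
frequency $f$ today also count as losses. For a formation rate that varies on the
Hubble time their fractional contribution is of order $H_0\tau$, with
$\tau\simeq2\times10^7(f/{\rm mHz})^{-8/3}$ yr for $\Mc=0.45\,\Ms$. These estimates
suggest $\eta$ of a few per cent for detached white dwarfs between 0.5 and 2 mHz.
Any other source whose slope can fall below $2/3$, such as an eccentric binary or
an extreme mass-ratio inspiral, must be included in $\eta$ or modeled separately.

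\section{The sensitivity limit}
\label{sec:lim}

\subsection{What the spectrum determines}
\label{subs:ident}

Suppose that $\Omega(f)$ has been measured without error, and define in the window
\be
b\equiv\frac{\Omega_g'}{\beta}-\Omega_g=\frac{B+(\eta\,\Omega_g-L)}{\beta}\ge0\,,
\label{b}
\ee
so that $\Omega_*=\min b$. A trial amplitude $A\ge0$ of the PGB is compatible with
the measurement if and only if $g=\Omega-A$ satisfies Eq.~(\ref{cone}). Since
\be
(\Omega-A)'-\beta\,(\Omega-A)=\beta\,(b-\Omega_p+A)\,,
\label{key}
\ee
{\it the compatible amplitudes fill exactly the interval}
\be
\max(0,\,\Omega_p-\Omega_*)\;\le\;A\;\le\;\Omega_p+\min_{\rm band}\Omega_g\,.
\label{interval}
\ee
The value $A=0$ is excluded precisely when $\Omega_p>\Omega_*$, which proves
Eq.~(\ref{main}).

The two ends of the interval are set by different physics. An upper limit on the
PGB cannot be pushed below the smallest value of $\Omega_g$, and for this purpose the
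reasoning of Ref.~\cite{UV01} gives the right scale. A detection is limited only
by the births and by the unused part $\eta\Omega_g-L$ of the allowance for losses.
If $\eta=0$ and the births vanish at one frequency, then $\Omega_*=0$ however
strong the GGB is.

The same argument applies to a PGB $\Omega_p\,s(f)$ of any smooth positive shape. The
threshold is then the infimum of $\beta b/(\beta s-s')$ over the frequencies at
which $s'<\beta s$. If there are none, no amplitude can be identified from the
spectrum.

\subsection{The limit for an arbitrary statistic}
\label{subs:any}

A sum of discrete sources is not exactly Gaussian, so one might hope to go below
$\Omega_*$ with higher-order statistics or with a global fit. We now bound what
any such method can gain, working with the populations of Eq.~(\ref{phinney}).

Write $B=B_{\rm near}+B_{\rm far}$, where $B_{\rm far}$ is the contribution of
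faint binaries, for instance those with $z\ge z_0$ and $\Mc\le\Mc_0$, and suppose
that
\be
\Omega_p\le\Omega_*^{\rm far}\equiv\min_{\rm window}
\left[\,b-\frac{B_{\rm near}}{\beta}\right].
\label{far}
\ee
We build a second universe, without a PGB, by adding tracks that start at
$f_{\rm min}$ and end at $f_e$ with weight
$d\mu=\frac23\Omega_pf_e^{-2/3}d\ln f_e$. Their spectrum is
\be
f^{2/3}\int_f^\infty\frac23\,\Omega_p\,f_e^{-2/3}\,d\ln f_e=\Omega_p\,,
\ee
where the tracks that leave the band may be ended anywhere above it.
In the window, a fraction $\min(1,3B_{\rm far}/2\Omega_p)$ of the tracks ending at
$f$ is joined to faint binaries born at $f$. These binaries keep their masses
and redshifts and are simply born at a lower frequency. The remaining tracks are
assigned to new faint binaries. The loss term becomes
\be
\tilde L=L+\max\left(0,\tfrac23\Omega_p-B_{\rm far}\right)
\le\eta\,(\Omega_g+\Omega_p)\,,
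\ee
where the inequality follows from Eqs.~(\ref{allowed}), (\ref{b}) and~(\ref{far}).
The second population is therefore allowed. The two universes have the same total
spectrum and the same bright sources.

Let the data consist of $N_d$ real numbers, linear in the outputs of any network
of detectors and sensitive only to the band. The noise is Gaussian, with a
covariance $C_n$ that may vanish. The binaries form a Poisson process with
isotropic positions and orientations, uniform phases and a steady flux, and each
adds a vector $h$ to the data. The intensities of these vectors in the two
universes are $\nu_0+\nu_-$ and $\nu_0+\nu_+$, where $\nu_0$ collects the signals
that are the same in both. The measures $\nu_\pm$ involve only faint binaries,
and are even under $h\to-h$ because the phases are uniform. Stationary,
isotropic and unpolarized backgrounds with the same spectrum have the same
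covariance. Thus, in the stationary-phase approximation that underlies
Eq.~(\ref{phinney}),
\be
\Sigma_+=\Sigma_-+\Sigma_p\,,\qquad\Sigma_\pm\equiv\int hh^Td\nu_\pm\,,
\label{match}
\ee
where $\Sigma_p$ is the covariance of the PGB. A joined binary observed after its
original time of birth gives the same signal in both universes. Hence $\nu_-$
contains only binaries born during the observation, and
$\Sigma_+\simeq\Sigma_p$.

The discreteness of $\nu_\pm$ is hidden by the noise, and also by the other
binaries. At fixed redshifted masses, frequency and angles, which we denote by
$\theta$, a signal has the form $h=W(\theta)\,c$. The two components of $c$ encode
the amplitude and the phase, and they have a smooth distribution because the
distances are spread continuously. We select a part $\nu_c$ of the unaltered
binaries for which, at each $\theta$, the vector $c$ has zero mean, unit covariance
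and a Fisher information matrix not exceeding $1/\kappa$ (see the Appendix). With
$\Sigma_c=\int WW^Td\nu_c$ we define
\be
C\equiv C_n+\kappa\,\Sigma_c\,,
\label{C}
\ee
which we assume to be invertible. If $C_n$ is invertible one may simply take
$\kappa=0$.

Finally, let $\rho^2$ be an upper bound on the squared signal-to-noise ratio (SNR)
$h^TC^{-1}h$ of one binary in $\nu_\pm$ or $\nu_c$, let $\lambda_\pm$ be the
largest eigenvalues of $C^{-1}\Sigma_\pm$, and put
\be
\zeta\equiv\rho^2\sqrt{N_d}\,.
\ee
We prove in the Appendix that, {\it for every test, the probability $P_{\rm D}$ of
claiming a PGB in the first universe and the probability $P_{\rm FA}$ of claiming
one in the second satisfy}
\be
|P_{\rm D}-P_{\rm FA}|\le(\lambda_++\lambda_-)\left(1.03\,\zeta+0.24\,\zeta^2\right)
+6N_d\exp\left(-\frac{1}{588\,\kappa\rho^2}\right).
\label{nogo}
\ee
The last term is absent for $\kappa=0$. Independent signals common to the two
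universes, such as the Galactic one, do not affect the bound.

Since $C\ge\kappa\Sigma_c$, the right-hand side can be evaluated at $C_n=0$, and it
then holds for every noise level. At fixed spectrum and fixed relative amplitudes,
$\rho^2$ is inversely proportional to the number $N$ of binaries per frequency bin.
The limit~(\ref{far}) therefore binds all statistics when $N\gg\sqrt{N_d}$, and
$z_0$ can be sent to zero as $N/\sqrt{N_d}$ grows. For nearly monochromatic sources
$\zeta\propto T^{3/2}$, so Eq.~(\ref{nogo}) does not cover arbitrarily long
observations. We evaluate it in Sec.~\ref{subs:wd}.

\section{Sensitivity}
\label{sec:sens}

We turn to amplitudes above $\Omega_*$ and to a finite observation time. Only the
window matters, because any spectrum outside it can be attributed to binaries.

\subsection{The optimal filter}
\label{subs:filter}

We call a filter {\it safe} if $(Q,g)\le0$ for every allowed spectrum $g$. Since
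$g/m$ is a positive superposition of upward steps, this is equivalent to
\be
\int_x^{x_2}dy\,w\,m\,Q\le0\qquad\mbox{for all}\quad x_1\le x\le x_2\,.
\label{safe}
\ee
A detection is claimed when $(Q,\hat\Omega)/\sqrt{(Q,Q)}$ exceeds a threshold
$t$. For a safe filter, the false alarm probability is at most $\Phi(-t)$ for all
allowed populations, where $\Phi$ is the normal distribution function. The
detection probability is $\Phi({\rm SNR}-t)$, with
${\rm SNR}=(Q,\Omega)/\sqrt{(Q,Q)}$. A false alarm probability of 5\% and a detection
probability of 95\% require ${\rm SNR}=3.29$.

The best safe filter follows from two classical ideas: testing against the
nearest point of a convex set~\cite{Burnashev79}, and isotonic
regression~\cite{BBBB72}. Define
\be
U(x)=\int_{x_1}^xdy\,w\,m^2\,,\qquad V(x)=\int_{x_1}^xdy\,w\,m\,\Omega\,.
\ee
Regard $V$ as a function of $U$, and let $\check V$ be the greatest convex function
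that lies nowhere above it. We claim that {\it the optimal filter and its SNR are}
\be
Q_0=\Omega-\Omega_0\,,\qquad\Omega_0\equiv m\,\frac{d\check V}{dU}\,,\qquad
{\rm SNR}^2=(Q_0,Q_0)\,.
\label{opt}
\ee

The slope of $\check V$ is non-negative and non-decreasing, so $\Omega_0$ is
allowed. The gap $D=V-\check V$ is non-negative, vanishes at both ends of the
window, and satisfies $D'=wmQ_0$. For any allowed $g$, an integration by parts
gives
\be
(Q_0,g)=\int\frac{g}{m}\,dD=-\int D\;d\!\left(\frac gm\right)\le0\,,
\label{parts}
\ee
and $Q_0$ is safe. Wherever $D>0$ the function $\check V$ is linear and
$\Omega_0/m$ is constant, so Eq.~(\ref{parts}) is an equality for $g=\Omega_0$.
It follows that $(Q_0,\Omega)=(Q_0,Q_0)$, which is the stated SNR.

Consider now any test based on $\hat\Omega$, linear or not, whose false alarm
probability is at most $\Phi(-t)$ for all allowed spectra. In particular it has
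this property for $\Omega_0$. By the Neyman--Pearson lemma it cannot be more
powerful than the likelihood ratio test of $\Omega_0$ against $\Omega$. The
statistic of that test is $(Q_0,\hat\Omega)$, and this proves the claim.

The filter vanishes if and only if $\Omega$ is itself allowed, that is, for
$\Omega_p\le\Omega_*$. Otherwise ${\rm SNR}\propto T^{1/2}$, and {\it the minimum
detectable amplitude tends to $\Omega_*$ as $T\to\infty$}. As with any matched
filter, $Q_0$ is designed for an expected spectrum, which may come from a model
or from an independent stretch of data. An error in that spectrum reduces the
SNR, but the filter remains safe.

\subsection{The approach to the limit}
\label{subs:rates}

Let $\delta=\Omega_p-\Omega_*>0$. From Eq.~(\ref{key}),
\be
\left(\frac{\Omega}{m}\right)'=\frac{\beta}{m}\,(b-\Omega_*-\delta)\,.
\label{slope}
\ee
The construction~(\ref{opt}) replaces $\Omega/m$ by its mean, weighted with $wm^2$,
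on an interval around the region where it decreases. At an end of this interval
that lies inside the window, the mean equals the value of $\Omega/m$. There are
three cases of interest.

(i) If $b$ is constant, then $\Omega/m=\delta/m+{\rm const}$ decreases throughout
the window, and
\be
Q_0=\delta\left[1-\frac{(1,m)}{(m,m)}\,m\right],\qquad
{\rm SNR}^2=\delta^2\left[(1,1)-\frac{(1,m)^2}{(m,m)}\right].
\label{flat}
\ee
The detectable $\delta$ scales as $T^{-1/2}$. This case includes a window without
births or losses, where $\Omega_*=0$ and $m\propto f^{2/3}$.
Equation~(\ref{flat}) is then Poletti's filter for an $f^{2/3}$ template of
unknown amplitude~\cite{Poletti21}. We learn that, for a flat PGB, this filter is
safe against arbitrary births, so that giving up the template costs nothing here.

(ii) Suppose that $b$ has a unique minimum inside the window, with $b''>0$, and
measure $x$ from that point. For small $\delta$ the functions $w$, $m$ and $\beta$
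can be evaluated at the minimum, and Eq.~(\ref{slope}) gives
$\Omega/m\simeq{\rm const}+(\beta/m)(b''x^3/6-\delta x)$. The interval is
$|x|\le\ell$ with $\ell^2=6\delta/b''$. Using
$\int_{-1}^1(v^3-v)^2dv=16/105$, we obtain to leading order
\be
{\rm SNR}^2=\frac{16}{105}\,w\beta^2\left(\frac{6}{b''}\right)^{3/2}\delta^{7/2}\,,
\qquad\delta\propto T^{-2/7}\,.
\ee

(iii) Suppose that the unique minimum is at $f_1$, with $b'>0$. Measuring $x$ from
there, $\Omega/m\simeq{\rm const}+(\beta b'/2m)(x-\delta/b')^2$, and the interval is
$0\le x\le3\delta/2b'$. Using $\int_{-1}^{1/2}(v^2-\frac14)^2dv=9/80$, we obtain to
leading order
\be
{\rm SNR}^2=\frac{9}{320}\,\frac{w\beta^2}{b'^{\,3}}\,\delta^5\,,
\qquad\delta\propto T^{-1/5}\,.
\ee

\subsection{The white-dwarf background}
\label{subs:wd}

The results above are general, while the numbers that follow are illustrations
for one population model. We use the window 0.5--2 mHz. There the fit of Hofman
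and Nelemans~\cite{HN24} reduces, to better than 0.2\%, to
\be
\Omega_g=\Omega_1u^{\alpha}\,,\qquad u\equiv\frac{f}{0.5\,{\rm mHz}}\,,\qquad
\alpha=0.741\,,\qquad\hh\Omega_1=1.09\times10^{-12}\,,
\ee
where we have taken $h_{100}=0.677$. The criterion~(\ref{UV}) requires
$\Omega_p>\Omega_1$ at least. For constant $\beta$, Eq.~(\ref{main}) gives
$\Omega_*=(\alpha/\beta-1)\,\Omega_1$, that is
\be
\hh\Omega_*=1.2\,,\;1.5\,,\;2.1\times10^{-13}\qquad\mbox{for}\qquad
\beta=2/3\,,\;0.65\,,\;0.62\,.
\label{numbers}
\ee
The amplitude of the model is uncertain by a factor of about five overall, which
affects both criteria equally.

The fit has residuals of up to 2\%, and so does not fix the local slope
accurately. However, integrating $(\Omega_g/m)'=\beta b/m\ge-\Omega_*(1/m)'$ gives
\be
\Omega_*\le\frac{\Omega_g(f_2)/m(x_2)-\Omega_g(f_1)}{1-1/m(x_2)}\,,
\ee
which involves no derivative. For $\beta=2/3$ and the least favorable residuals it
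yields $\hh\Omega_*<2.8\times10^{-13}$.

To see what a finite observation can do, we consider an ideal experiment with two
independent channels, $T=10^8$ s, and negligible variance from the instrument
and the Galaxy. Equation~(\ref{w}) becomes $w=2Tf/\Omega^2$. We take
$\beta=0.65$ and the simple filter defined by $wmQ\,dx=\varphi\,du$, with
$\varphi=u^{-\beta}-\frac13\int_1^4v^{-\beta}dv$. It satisfies Eq.~(\ref{safe})
because $\varphi$ is decreasing and has zero mean. Its SNR obeys
\be
{\rm SNR}\ge\sqrt{2Tf_1}\;\frac{I_1\Omega_p-I_2\Omega_1}{\sqrt{I_1}\,\max(\Omega/m)}\,,
\ee
where $I_1=\int_1^4\varphi^2du=0.0729$ and
$I_2=-\int_1^4\varphi\,u^{\alpha-\beta}du=0.0173$. For $\Omega_p=0.29\,\Omega_1$ the
maximum is $1.29\,\Omega_1$ and the right-hand side is 3.5. Thus
$\hh\Omega_p=3.2\times10^{-13}$, about twice the limit, is detected in three years
without any assumption on the births. LISA itself, whose noise and Galactic
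foreground are not negligible, will be less sensitive.

Last, we estimate the bound~(\ref{nogo}) for the same noiseless experiment,
with data restricted to the window, so that $N_d<8\times10^5$. We take
$\Mc_0=0.6\,\Ms$ and $z_0=0.2$. The strain amplitude of a faint binary is then
$h_0\lesssim1.1\times10^{-27}$. At 2 mHz, the worst case, the GGB has a spectral density
$S\simeq1.2\times10^{-40}$ Hz$^{-1}$ per right-angle channel, and the squared SNR of one
binary against it is at most $2h_0^2T/S\simeq2\times10^{-6}$.

A density of $c$ with a $\sin^2$ radial profile, extending over a factor of three
in amplitude, has $\kappa\simeq0.09$. If we assume that such a population supplies
one third of the GGB, then $C$ is 0.03 times the GGB covariance. This gives
$\rho^2\simeq6\times10^{-5}$, $\zeta\simeq0.06$ and, for
$\Omega_p\le0.14\,\Omega_1$, $\lambda_+\lesssim5$. The right-hand side of
Eq.~(\ref{nogo}) is about 0.3, and it falls to 0.07 for $z_0=0.5$. A detection in
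the sense of Sec.~\ref{subs:filter} needs $P_{\rm D}-P_{\rm FA}\ge0.9$. It is
therefore excluded below $\Omega_*^{\rm far}$, although we have given every source
the largest possible SNR.

\section{Conclusions}
\label{sec:concl}

We have determined how far unresolved binaries limit the search for a
primordial background when their births are unknown. The limit is the quantity
$\Omega_*$ of Eq.~(\ref{main}). A single cross-correlation filter attains it as the
observation time grows, and is optimal among cross-correlation tests at every finite time.
When the sources are numerous, no analysis of the data goes below it, apart from
the share of the births that occur nearby. For a current white-dwarf model
$\Omega_*$ is five to nine times smaller than the lowest value permitted by the criterion of
Ungarelli and Vecchio. Their conclusion about slow-roll inflation is nevertheless
confirmed for that model, and extended to non-Gaussian statistics. To reach
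$\hh\Omega_p\sim10^{-16}$ at mHz frequencies one would need a frequency at which
births and unaccounted losses together are below about $10^{-4}\,\Omega_g$.

The search relies on the bound $\eta$ and on the separation of the Galactic signal.
We have estimated $\eta$ only for detached white dwarfs, and it remains to be
done for eccentric and extreme mass-ratio sources. The impossibility result does not
depend on these inputs, since the choice $\eta=0$ already gives a limit of
$\frac32\min B_{\rm far}$ without adding any losses in the window. Going lower requires
independent knowledge of the frequencies at which distant binaries are born. The
functions $B(f)$ and $L(f)$ are therefore the predictions of population synthesis
that matter most for the choice of band of a future mission.

\appendix

\section{Proof of the bound for arbitrary statistics}
\label{sec:app}

We denote by $\Delta(X,Y)$ the total variation distance between the laws of two
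random vectors, which is half the $L^1$ distance between their densities. It is
the largest difference of the probabilities that they assign to the outcome of a
test, and it cannot increase when the same independent vector is added to both.
A density $p$ has score $\sigma=\nabla p/p$ and Fisher information matrix
$\langle\sigma\sigma^T\rangle$. The proof combines Lindeberg's replacement
method with the smoothing produced by summands of finite Fisher information; for
related uses of these tools see Refs.~\cite{BCG14,BC16}.

\subsection{Replacing a Poisson sum by a Gaussian vector}

Let $Z=Z_1+\dots+Z_6$ be a sum of independent vectors with densities $p_j$,
scores $\sigma_j$ and Fisher matrices $J_j\le J$. Let $Y$ be the sum of the points of a
Poisson process whose intensity $\nu$ is finite, even and of bounded support. Let
$G$ be centered and Gaussian with covariance $\Sigma=\int hh^Td\nu$. Both are
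independent of $Z$. We show that
\be
\Delta(Z+Y,Z+G)\le\frac1{48}\left[\iint(h^TJk)^4\,d\nu(h)\,d\nu(k)\right]^{1/2}
+\frac{1}{1440}\int(h^TJh)^3\,d\nu\,.
\label{lemma}
\ee

Write $p=p_1*\dots*p_6$ and $\partial_h=h\cdot\nabla$. For $0\le t\le1$, let $\pi_t$
be the law of the sum of a Poisson vector of intensity $(1-t)\nu$ and an
independent Gaussian vector of covariance $t\Sigma$. The densities that we compare
are $p*\pi_0$ and $p*\pi_1$. The generators of the Poisson and Gaussian semigroups give
\be
\frac{d}{dt}\,(p*\pi_t)=-r*\pi_t\,,\qquad
r\equiv\int\left[p(\cdot-h)-p-\tfrac12\partial_h^2p\right]d\nu\,,
\ee
so that $\Delta\le\frac12\|r\|_1$. As $\nu$ is even, we may replace $p(\cdot-h)$ by
$\frac12[p(\cdot-h)+p(\cdot+h)]$. Taylor's formula in $L^1$ then gives
\be
\|r\|_1\le\frac1{24}\left\|\int\partial_h^4p\,d\nu\right\|_1
+\frac1{720}\int\|\partial_h^6p\|_1\,d\nu\,.
\label{taylor}
\ee
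We let each derivative act on a different factor of the convolution. For the last
term,
\be
\|\partial_h^6p\|_1\le\prod_{j=1}^6\big\langle|h\cdot\sigma_j|\big\rangle
\le(h^TJh)^3\,.
\ee
For the first term, the Cauchy--Schwarz inequality and the independence of the
$Z_j$ give
\be
\left\|\int\partial_h^4p\,d\nu\right\|_1
\le\left\langle\left|\int\prod_{j=1}^4h\cdot\sigma_j(Z_j)\,d\nu\right|\right\rangle
\le\left[\iint\prod_{j=1}^4(h^TJ_jk)\,d\nu(h)\,d\nu(k)\right]^{1/2}.
\ee
The double integral is the quadratic form $J_1\otimes\dots\otimes J_4$ evaluated on
the tensor $\int h^{\otimes4}d\nu$. Since $0\le J_j\le J$, it does not decrease when
each $J_j$ is replaced by $J$. This proves Eq.~(\ref{lemma}).

\subsection{The smoothing due to the noise and the other binaries}

Assign each binary of $\nu_c$ at random to one of six groups, and split the noise
into six independent parts of covariance $C_n/6$. Let $Z_j$ be the sum of the
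$j$th part of the noise and of the signals in the $j$th group. Conditionally on
the groups and on the parameters $\theta_i$, we have $Z_j=F\xi$, where
\be
F=\left((C_n/6)^{1/2},\sqrt\kappa\,W_1,\sqrt\kappa\,W_2,\dots\right),\qquad
FF^T=\frac{C_n}{6}+\kappa\sum_iW_iW_i^T\equiv S_j\,.
\ee
The vector $\xi$ consists of standard normal variables and of the
$c_i/\sqrt\kappa$. These blocks are independent, and its Fisher matrix is at most
the identity. If $S_j$ is invertible, a shift of $\xi$ by $v=F^TS_j^{-1}e$ shifts
$Z_j$ by $e$. Hence $e\cdot\sigma_j$ is the conditional mean, given $Z_j$, of the
score of $\xi$ along $v$. Therefore $e^TJ_je\le|v|^2=e^TS_j^{-1}e$, that is
$J_j\le S_j^{-1}$ (cf. Ref.~\cite{Zamir98}).

We now use the matrix Chernoff inequality~\cite{Tropp12}. Consider a sum of
independent positive semidefinite $N_d\times N_d$ matrices of norm at most $R$,
whose mean has smallest eigenvalue $\mu_0$. For $0\le\epsilon\le1$, the probability that the sum has an
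eigenvalue below $(1-\epsilon)\mu_0$ is at most $N_d\exp(-\epsilon^2\mu_0/2R)$.

This applies to $C^{-1/2}S_jC^{-1/2}$. The noise term can be cut into small
deterministic pieces, and the Poisson sum is a limit of binomial sums with the
same mean. The mean is $1/6$ times the identity. Each binary contributes a matrix
of norm at most
$\kappa\,{\rm tr}(W^TC^{-1}W)=\kappa\langle h^TC^{-1}h\rangle_\theta\le\kappa\rho^2$,
the average being taken at fixed $\theta$.
Choosing $\epsilon=1/7$, we find that $S_j\ge C/7$, and hence
\be
J_j\le7\,C^{-1}\qquad(j=1,\dots,6)\,,
\label{J}
\ee
except on an event of probability at most $6N_d\exp[-1/(588\kappa\rho^2)]$. For
$\kappa=0$, Eq.~(\ref{J}) always holds.

\subsection{Comparison of the two universes}

Apart from a common independent term, the data are $Z+Y_-+G_p$ in the first
universe and $Z+Y_+$ in the second. Here $G_p$ is the PGB and $Y_\pm$ are the
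Poisson sums with intensities $\nu_\pm$. Let $G_\pm$ be independent Gaussian vectors with
covariances $\Sigma_\pm$. By Eq.~(\ref{match}), $G_-+G_p$ has the law of $G_+$.
Conditionally on the groups and the $\theta_i$, whose law is the same in both
universes, the triangle inequality bounds the distance between the two data sets
by
\be
\Delta(Z+Y_-,Z+G_-)+\Delta(Z+Y_+,Z+G_+)\,.
\ee
When Eq.~(\ref{J}) holds we apply Eq.~(\ref{lemma}) with $J=7C^{-1}$. Since
$|h^TC^{-1}k|\le\rho^2$,
\begin{align}
\iint(h^TC^{-1}k)^4\,d\nu_\pm\,d\nu_\pm&\le\rho^4\,{\rm tr}\,(C^{-1}\Sigma_\pm)^2
\le\lambda_\pm^2\zeta^2\,,\\
\int(h^TC^{-1}h)^3\,d\nu_\pm&\le\rho^4\,{\rm tr}\,(C^{-1}\Sigma_\pm)
\le\lambda_\pm\zeta^2\,.
\end{align}
Each of the two distances is thus at most
$\lambda_\pm\left(\frac{49}{48}\zeta+\frac{343}{1440}\zeta^2\right)$. Averaging over
the conditioning, and bounding the distance by 1 on the exceptional event, we
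obtain Eq.~(\ref{nogo}).

\end{document}
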